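\documentclass[aip,cha,reprint,amsmath,amssymb]{revtex4-1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Locking of geometric phases in chaotic Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deformable body with no angular momentum turns by an angle that depends on the path followed by its shape. When the shape moves chaotically in a bounded region, this geometric phase is expected to diffuse, as it does when the path is replaced by a confined Brownian curve. We show that the expectation is false in general. In the half cardioid billiard, which is convex, ergodic and hyperbolic, we exhibit a phase that is an enclosed area and yet stays bounded for all time. Such locked phases are abundant. For every ergodic, simply connected billiard whose walls have total curvature $\Gamma>0$, including the stadium, we construct $\Gamma k^2/\pi+O(k)$ independent phases locked by polynomials of degree at most $2k$ in the momenta. Every smooth system with a bounded planar shape space also has infinitely many, and every body with two shape variables can be given a potential that produces a horseshoe and locks its orientation. Noise of any strength restores diffusion, without convexity or isotropy of the confinement. We bound the diffusion coefficient from both sides, and show that for a locked phase it is of the order of the noise strength.
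\end{abstract}

\maketitle

\begin{quotation}
A body that keeps changing its shape can turn without being pushed. If the changes are chaotic, it is natural to suppose that the small turns add up like the steps of a random walk. We show that they can instead cancel, exactly and forever, even when the motion of the shape is as chaotic as a deterministic motion can be. The accumulated angle is then a function of the present shape and momentum. We find these cancellations by modifying the classical search for conserved quantities, count them with the tools of complex analysis, and determine how noise destroys them.
\end{quotation}

\section{Introduction}

The displacement of a microscopic swimmer, the reorientation of a falling cat and the rotation of a vibrating molecule are all line integrals along a path in a space of shapes~\cite{SW,Mont,LR}. When the path is chaotic, the integral becomes a statistical quantity. Simulations of the harmonic three-mass system show that its orientation diffuses at strongly chaotic energies~\cite{KE}.

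Silva and Efrati~\cite{SE} explained this behavior in a model with two shape variables, whose phase is a planar area. They replaced the shape path by a Brownian curve in an isotropic harmonic well, with diffusivity $\mathcal D$ and relaxation rate $\Omega$, and obtained $\langle A^2\rangle\simeq\mathcal D^2T/\Omega$ for the area at long times. Linear growth also holds for Brownian loops in bounded domains~\cite{DC}, and for line integrals along diffusions on compact manifolds~\cite{Ochi}. Since the energy confines the shape of an isolated body, they proposed that chaos and confinement should lead to diffusing phases in general, whatever the details of the potential.

For one class of deterministic systems this is a theorem. Along the geodesic flow of a closed negatively curved surface, a line integral obeys a central limit theorem~\cite{Ratner}, and its variance vanishes only if the integrand is an exact form~\cite{GK,DS}. Opposite behavior is known in integrable systems. In the circular billiard, infinitely many independent functions integrate to zero over all periodic trajectories~\cite{Ilm,dHI}.

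In this work we treat the Hamiltonian dynamics itself, with no Brownian approximation. We give a fully chaotic counterexample to the proposal of Ref.~\onlinecite{SE} (Result~1). We show that counterexamples form infinite-dimensional families for billiards that are focusing on average (Result~2), that such families exist for all smooth planar systems (Result~3), and that no choice of body rules out locking (Result~4). We then prove that the diffusive conclusion does hold, for arbitrary smooth confinement, once the motion is perturbed by noise (Result~5).

Our starting point is borrowed from the theory of integrable systems. A conserved quantity that is polynomial in the momenta has a holomorphic leading coefficient~\cite{Birk,Kol}; see Ref.~\onlinecite{BM} for billiards. Its other coefficients obey a chain of Cauchy--Riemann equations, which is the ladder of Guillemin and Kazhdan~\cite{GK}, studied on general closed surfaces in Ref.~\onlinecite{BLP}. In a chaotic system the full chain has no nontrivial solution. We solve all of its equations except the last. The remainder is then the rate of change of a geometric phase, and that phase cannot grow.

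\section{A body with two shape variables}

Let $z=x+iy$ describe the shape of a body and $\phi$ its orientation. Completing the square in $\dot\phi$ and choosing isothermal shape coordinates brings a rotationally invariant Lagrangian to the form
\begin{equation}
\mathcal L=\tfrac12m(z)|\dot z|^2+\tfrac12I(z)\big(\dot\phi-\alpha(\dot z)\big)^2-V(z),
\label{eq:L}
\end{equation}
with $m,I>0$. The real one-form $\alpha$ is the connection. Unless stated otherwise all data are smooth. The shape may also be confined by elastic walls.

The toy model of Ref.~\onlinecite{SE} has this form. Take unit masses, and let $b$ be the length of its rod, $r$ the length of its hinged spring and $\theta$ the angle between them. Its shape metric is $dr^2+f\,d\theta^2$ with $f=b^2r^2/(b^2+r^2)$, its connection is $-b^2d\theta/(b^2+r^2)$, and $z=\exp(\int dr/\sqrt f+i\theta)$ is an isothermal coordinate.

\subsection{The geometric phase}

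At zero angular momentum $\dot\phi=\alpha(\dot z)$, so that
\begin{equation}
\Delta\phi(T)=\int_{z[0,T]}\alpha,\qquad d\alpha=B\,dx\wedge dy .
\end{equation}
We call $B$ the curvature, and call $\alpha$ flat if $B\equiv0$. Where $B>0$, the coordinates $\tilde x=x$, $\tilde y=\int B\,dy$ turn the phase of a loop into its algebraic area. This is the sense in which the phase of Ref.~\onlinecite{SE} is an area.

Brackets denote the microcanonical average at energy $E$. The mean squared displacement (MSD) defines the diffusion coefficient through $\langle\Delta\phi^2(T)\rangle=2DT+o(T)$. We say that $\alpha$ is \emph{locked} if there is a bounded function $u$ on the energy surface such that
\begin{equation}
\Delta\phi(T)=u\big(z(T),p(T)\big)-u\big(z(0),p(0)\big)
\label{eq:lock}
\end{equation}
along every trajectory, for as long as it is defined. The MSD is then bounded, and $D=0$. A change of gauge $\alpha\to\alpha+dg(z)$ adds $g$ to $u$, so locking is gauge independent. Exact forms are trivially locked, and our interest is in locked connections that are not flat.

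\subsection{The reduced Hamiltonian and its dynamics}

With $p=p_x+ip_y$, the reduced Hamiltonian is $H=|p|^2/2m+V$. It does not involve $\alpha$. Put
\[
\Lambda=2m(E-V),\qquad d\sigma=dt/m .
\]
On the energy surface $|p|^2=\Lambda$, and the motion in the time $\sigma$ is generated by $m(H-E)=\frac12(|p|^2-\Lambda)$. Hence
\[
dz/d\sigma=p,\qquad d\bar p/d\sigma=\partial_z\Lambda .
\]
For any complex function $q(z)$, not necessarily holomorphic, it follows that
\begin{equation}
\begin{split}
\frac{d}{d\sigma}\big(q\,\bar p^{\,2j}\big)&=(\partial_{\bar z}q)\,\bar p^{\,2j+1}+(\mathcal R_jq)\,\bar p^{\,2j-1},\\
\mathcal R_jq&=\Lambda\,\partial_zq+2j\,q\,\partial_z\Lambda .
\end{split}
\label{eq:ladder}
\end{equation}
Call $(q_1,\dots,q_k)$ a \emph{chain} if
\begin{equation}
\partial_{\bar z}q_k=0,\qquad
\partial_{\bar z}q_j=-\mathcal R_{j+1}q_{j+1}\quad(1\le j<k).
\label{eq:chain}
\end{equation}
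For a chain, the sum of Eq.~(\ref{eq:ladder}) over $j$ telescopes to $(\mathcal R_1q_1)\bar p$. Since $\bar p\,d\sigma=d\bar z$, we obtain $du=\alpha$ along the motion, with
\begin{equation}
u=\re\sum_{j=1}^kq_j\bar p^{\,2j},\qquad
\alpha=\re\big(\mathcal R_1q_1\,d\bar z\big).
\label{eq:ualpha}
\end{equation}
From $dz\wedge d\bar z=-2i\,dx\wedge dy$, the curvature is
\begin{equation}
B=2\im\partial_z(\mathcal R_1q_1).
\label{eq:B}
\end{equation}

A wall with unit tangent $\tau$ reflects $p$ to $\tau^2\bar p$. Suppose that
\begin{equation}
\im\big(q_j\bar\tau^{2j}\big)=0\quad\text{on the walls, for all }j .
\label{eq:wall}
\end{equation}
Then $q_j\bar\tau^{4j}=\bar q_j$, so a reflection replaces $q_j\bar p^{\,2j}$ by its complex conjugate and leaves $u$ unchanged. Thus \emph{every bounded chain that obeys Eq.~(\ref{eq:wall}) defines a locked connection.}

It remains to see that the connection is not flat. Suppose that the shape space is simply connected, and that the flow has an ergodic component of positive measure. If $B\equiv0$, then $\alpha=dg$ and $u-g$ is conserved. It is therefore constant on a set of positive measure. For fixed $z$ it is a trigonometric polynomial in $\vartheta=\arg p$, so by Fubini's theorem all the $q_j$ vanish on a set of positive area. The highest nonzero $q_j$ is holomorphic, so this is possible only for the zero chain. Under these assumptions, \emph{linearly independent chains have linearly independent curvatures.}

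\subsection{Calculating the MSD in the chaotic regime}

\subsubsection{The half cardioid}

Take $m=1$, $V=0$ and unit speed, so that $\Lambda=1$. Let the shape move in the table bounded by the segment $[0,2]$ and the arc
\[
z=(1+\cos\xi)\,e^{i\xi},\qquad0\le\xi\le\pi .
\]
The tangent to the arc is $\tau=ie^{3i\xi/2}$. The boundary turns by $\pi/2$ at $z=2$ and monotonically by $3\pi/2$ along the arc, so the table is convex.

The billiard in the full cardioid has a positive Lyapunov exponent almost everywhere~\cite{Woj}. It is ergodic, and its collision map is Bernoulli~\cite{Sz,Mar}; see also Ref.~\onlinecite{BD}. The flow in the half cardioid is its quotient by reflection in the real axis, and inherits both the exponent and ergodicity.

Now choose $k=1$ and $q_1=z^3/12$. On the segment $z^3\bar\tau^2$ is real, and on the arc it equals $-|z|^3$. Equation~(\ref{eq:wall}) therefore holds, and Eqs.~(\ref{eq:ualpha}) and (\ref{eq:B}) give
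\begin{equation}
\begin{split}
\alpha&=\tfrac14\big[(x^2-y^2)\,dx+2xy\,dy\big],\qquad B=y,\\
u&=\tfrac1{12}\re\big(z^3\bar p^{\,2}\big).
\end{split}
\label{eq:card}
\end{equation}
The curvature is positive throughout the interior. In the coordinates $(\tilde x,\tilde y)=(x,y^2/2)$ the phase of a loop is its algebraic area, and the table has area $\frac13\int_0^\pi(1+\cos\xi)^3\sin\xi\,d\xi=\frac43$. On the other hand $|z|\le2$, so $|u|\le\frac23$.

Since $\langle u\rangle=0$, the ergodic theorem shows that the time average of the MSD tends to $2\langle u^2\rangle=\langle|z|^6\rangle/144$. The mean of $(1+\cos\xi)^n$ over $[0,\pi]$ is $2^{-n}\binom{2n}{n}$, which gives $\langle|z|^6\rangle=2145/256$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{The half cardioid billiard is convex, ergodic and hyperbolic, and the connection (\ref{eq:card}) has positive curvature in its interior. Nevertheless $|\Delta\phi(T)|\le4/3$ along every trajectory and for all $T$, and}
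\begin{equation}
\lim_{T\to\infty}\frac1T\int_0^T\langle\Delta\phi^2(t)\rangle\,dt=\frac{715}{12288}.
\end{equation}

A stretch of trajectory that returns to its initial shape thus never encloses more than the area of the table, however long it is.

The corner at $z=2$ is needed for the curvature to have one sign. In a convex table with a $C^1$ boundary, an inscribed triangle of maximal perimeter is a periodic orbit. If $B>0$, its phase grows linearly in time. Locking itself does not need a corner, as we show next.

\subsubsection{Tables with focusing walls}
\label{sec:walls}

Let $Q$ be a closed Jordan domain bounded by finitely many regular arcs, each smooth up to its ends. Let the interior angle at the vertex $z_l$ be $\pi\beta_l$, with $0<\beta_l<2$. Junctions with $\beta_l=1$ are allowed. We allow any $m$ and $V$ that are smooth on $Q$ with $V<E$. Define
\begin{equation}
\Gamma=2\pi-\pi\sum_l(1-\beta_l)=\int_{\partial Q}\kappa\,ds ,
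\label{eq:Gamma}
\end{equation}
where the curvature $\kappa$ of the walls is positive on focusing arcs and negative on dispersing ones.

Each equation in (\ref{eq:chain}), together with the boundary condition (\ref{eq:wall}), is a Riemann--Hilbert problem for $q_j$. Its index, the number of free parameters minus the number of solvability conditions, is $2j\Gamma/\pi+O(1)$. Making $q_j$ vanish to a fixed high order at the vertices affects only the $O(1)$ term. Summing over $j$, as we do in Appendix~\ref{app:index}, gives the following count.

\medskip\noindent\textbf{Result 2.} \emph{Let $\Gamma>0$, and suppose that the flow has an ergodic component of positive measure. Fix an integer $s\ge1$. There is a real vector space of dimension}
\begin{equation}
\frac{\Gamma}{\pi}\,k^2+O(k)
\label{eq:count}
\end{equation}
\emph{of connections of class $C^s$ on the closed table, each locked by a polynomial of degree at most $2k$ in the momenta, and none flat except zero. The count is sharp for bounded chains obeying Eq.~(\ref{eq:wall}): their dimension is at most $\Gamma k^2/\pi+O(k)$, and if $\Gamma<0$ only the zero chain exists.}

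\medskip
The stadium is ergodic~\cite{Bun} and has $\Gamma=2\pi$, so it has $2k^2+O(k)$ such connections. More generally, $\Gamma>0$ for every table of this kind that is built from focusing and flat walls with at least one focusing arc. Locking therefore accompanies the defocusing mechanism of chaos, and does not depend on the special shape of the cardioid.

A locked connection integrates to zero over every periodic trajectory. Result~2 thus also shows that in these chaotic tables the periodic broken ray transform~\cite{Ilm} of one-forms has an infinite-dimensional kernel modulo exact forms.

\subsubsection{Smooth potentials}

Now remove the walls. Suppose that the allowed region $\{V\le E\}$ is a compact subset of the plane, with $m$ and $V$ smooth near it. There is no boundary condition, and each equation in (\ref{eq:chain}) is solved by the Cauchy transform of its right side, multiplied by a cutoff equal to one near the allowed region. We may add any polynomial in $z$ to the solution.

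Place the origin at a point where $\Lambda>0$. Given integers $a,n\ge0$ and a complex number $c$, take $k=n+1$ and $q_k=cz^{a+n+2}$. At each later step subtract a polynomial, so that the Taylor series of $q_j$ contains no pure power of $z$ of degree at most $a+n+2$. To leading order each step then applies $-\Lambda(0)\partial_z$ and integrates in $\bar z$. After $n$ steps $q_1$ begins with a nonzero real multiple of $cz^{a+2}\bar z^{\,n}$, and Eq.~(\ref{eq:B}) gives
\[
B=C\im\big(cz^a\bar z^{\,n}\big)+O\big(|z|^{a+n+1}\big),
\]
with $C\ne0$ real. These leading terms span all real homogeneous polynomials. Matching Taylor coefficients degree by degree proves the following.

\medskip\noindent\textbf{Result 3.} \emph{For every such system, and at every point with $V<E$, the curvature of a smooth locked connection can have any prescribed Taylor polynomial. In particular, the locked connections form an infinite-dimensional space modulo flat ones.}

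\medskip
This applies to the dynamics of the toy model at $E=0.3$, the energy studied in Ref.~\onlinecite{SE}, because its potential is smooth wherever $V<1/2$. The same chaotic trajectories therefore carry a locked phase whose curvature agrees with the physical one, to any chosen order, at the equilibrium shape.

There are also smooth examples in which the entire energy surface is chaotic. On a spherical shape space, $q_j$ is a section of the $2j$-th power of the holomorphic tangent bundle, which has degree $4j$. By the Riemann--Roch and Dolbeault theorems~\cite{Forster}, $\partial_{\bar z}$ is onto and its kernel has real dimension $8j+2$. The chains thus form a space of dimension $4k^2+6k$. For the real analytic Bernoulli geodesic flows on the sphere~\cite{BG}, they give that many smooth locked connections with independent curvatures.

\subsubsection{A prescribed body}
\label{sec:body}

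So far we have fixed the dynamics and varied the connection. We now fix the body, that is $m$ and $\alpha$, and vary only the potential. Place the origin where $B\ne0$, and put
\[
G(x,y)=\int_0^x\!\!\int_0^yB(x',y')\,dy'\,dx' .
\]
On a small square about the origin choose
\begin{equation}
m(V-E)=W_1(x)+W_2(y)+\epsilon\,G(x,y),
\label{eq:V}
\end{equation}
with $\epsilon\ne0$, and with $W_1,W_2$ confining the motion to the square. Then $dp_x/d\sigma=-W_1'-\epsilon\,\partial_xG$, so along the motion
\begin{equation}
d\Big[\frac{p_x^2/2+W_1(x)}{\epsilon}\Big]=-\partial_xG\,dx .
\label{eq:work}
\end{equation}
The form on the right has curvature $\partial_x\partial_yG=B$. It differs from $\alpha$ by a gauge, so $\alpha$ is locked. The functions $W_1$ and $W_2$ are still free, and in Appendix~\ref{app:horse} we choose them to produce a horseshoe.

\medskip\noindent\textbf{Result 4.} \emph{For every body with two shape variables and a non-flat connection, there is a smooth potential with a compact energy surface that contains a horseshoe, and on which the orientation is locked.}

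\medskip
In particular this holds for the body of Ref.~\onlinecite{SE}, with its own phase and different elastic forces.

Equation~(\ref{eq:work}) has a simple meaning when $m=B=1$. The system is then a pair of oscillators with the coupling $\epsilon xy$. Up to the factor $-\epsilon$, the area $\int y\,dx$ is the work done on the first oscillator by the second, and the finite energy bounds it. This remains true at every energy, and for strictly convex potentials.

\subsection{Calculating the MSD in the presence of noise}

To connect with the Brownian picture, consider a smooth planar system on a compact, connected energy surface, with $\nabla V\ne0$ wherever $V=E$. Let the direction $\vartheta$ of the momentum diffuse at a rate $\gamma>0$, while the constraint $\dot\phi=\alpha(\dot z)$ is retained. The generator of the motion is
\begin{equation}
L=X+\gamma Y^2,\qquad Y=\partial_\vartheta ,
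\end{equation}
where $X$ is the Hamiltonian vector field. This noise conserves the energy and the microcanonical measure. Large $\gamma$ is the Brownian regime, in which the direction is quickly forgotten, and $\gamma=0$ is the Hamiltonian system. In Appendix~\ref{app:noise} we prove the following.

\medskip\noindent\textbf{Result 5.} \emph{Let $B$ be nonzero somewhere in $\{V<E\}$. For each $\gamma>0$, the phase obeys a central limit theorem and $\langle\Delta\phi^2(T)\rangle=2DT+O(\sqrt T)$. There is a constant $c>0$, independent of $\gamma$, such that}
\begin{equation}
\frac{c\,\gamma}{(1+\gamma)^2}\le D\le\frac{\langle\dot\phi^2\rangle}{\gamma}.
\label{eq:bounds}
\end{equation}
\emph{If $\alpha$ is locked by a smooth function $u$, then also}
\begin{equation}
D\le\gamma\,\big\langle(\partial_\vartheta u)^2\big\rangle .
\label{eq:lockednoise}
\end{equation}

For strong noise $D$ is of order $1/\gamma$ for every non-flat connection, with no convexity or isotropy required of the potential. For weak noise, the connections of Results~3 and~4 attain the order of the lower bound. Their diffusion is due entirely to the noise, and disappears with it.

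\section{Summary}

Chaos and confinement do not suffice to make a geometric phase diffuse. The half cardioid is ergodic, hyperbolic and convex, and it carries an area that stays bounded forever. The cause is an exact identity that expresses the phase through the current shape and momentum. A Brownian path has no momentum, so the approximation of Ref.~\onlinecite{SE} cannot detect this identity. Such identities exist in infinite families for every smooth planar system, and for ergodic simply connected billiards their number is governed by the total curvature of the walls. Any amount of noise restores diffusion, but the coefficient then distinguishes a locked phase by vanishing linearly with the noise.

A single periodic orbit with nonzero phase excludes locking, so locked connections are special among all connections. Our results do not conflict with the diffusion measured in Ref.~\onlinecite{SE} for the physical connection of the toy model, and we have not proved that this diffusion persists for all time. Nor have we shown that the chaos in Result~4 occupies positive measure, as it does in Result~1, in the stadium and on the sphere.

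\section*{Data Availability Statement}
All results are analytical, and no data were generated.

\appendix

\section{Counting the locked connections of a billiard}
\label{app:index}

We use the notation of Sec.~\ref{sec:walls}. Choose a smooth point $z_0$ of the wall, and let $r(z)$ be the distance to the set consisting of $z_0$ and the vertices. Let $Z(\zeta)$ map the upper half plane conformally onto the interior of $Q$, with $Z(\infty)=z_0$ and $Z(\zeta_l)=z_l$.

By the theorems of Kellogg and Warschawski (Ref.~\onlinecite{Pom}, Theorems 3.5, 3.6 and 3.9), $Z$ extends smoothly to the real axis away from the $\zeta_l$, with $Z'\ne0$. Near $\zeta_l$ and near infinity, respectively,
\begin{equation}
\begin{aligned}
|Z'|&\asymp|\zeta-\zeta_l|^{\beta_l-1},&\quad r\circ Z&\asymp|\zeta-\zeta_l|^{\beta_l},\\
|Z'|&\asymp|\zeta|^{-2},&r\circ Z&\asymp|\zeta|^{-1}.
\end{aligned}
\label{eq:conf}
\end{equation}
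Here $\asymp$ means that the ratio is bounded above and below.

Let $\mathcal A^\nu$ consist of the functions that are smooth on $Q$, up to the walls, wherever $r>0$, and whose derivatives of each order $n\ge0$ are $O(r^{\nu-n})$. Let $\mathcal A_j^\nu$ be the real subspace on which $\im(q\bar\tau^{2j})=0$ at the walls. Both $\partial_{\bar z}$ and $\mathcal R_j$ map $\mathcal A^\nu$ into $\mathcal A^{\nu-1}$.

Fix $\nu>s+1$, so that $\mathcal A^{\nu-1}\subset C^s(Q)$. By avoiding countably many values we may assume that neither $\nu$ nor any of the numbers
\[
\lambda_{lj}=\nu\beta_l+2j(1-\beta_l)
\]
is an integer. Put
\[
n_{lj}=\lceil\lambda_{lj}\rceil,\quad
\mu_j=4j-\nu-\sum_ln_{lj},\quad
N_j=\lceil\mu_j\rceil .
\]
Equation~(\ref{eq:Gamma}) gives
\begin{equation}
N_j=2j\Gamma/\pi+O(1)\quad\text{uniformly in }j.
\label{eq:Nj}
\end{equation}
We claim that \emph{the map $\partial_{\bar z}:\mathcal A_j^\nu\to\mathcal A^{\nu-1}$ has a kernel of real dimension $\max(N_j,0)$, and a range of real codimension at most $\max(-N_j,0)$.}

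\emph{Reduction to the half plane.} Drop the index $j$ from $\lambda,n,\mu,N$, and write
\[
q\circ Z=\Pi P,\qquad\Pi=(Z')^{2j}\prod_l(\zeta-\zeta_l)^{n_l}.
\]
On the real axis $Z'$ is parallel to $\tau$, so the wall condition says that $P$ is real there. Let $a_l=\lambda_l-n_l\in(-1,0)$. By Eq.~(\ref{eq:conf}), the bound $q=O(r^\nu)$ is equivalent to
\begin{equation}
P=O(|\zeta-\zeta_l|^{a_l})\ \text{at }\zeta_l,\qquad P=O(|\zeta|^\mu)\ \text{at }\infty .
\label{eq:Pbounds}
\end{equation}
The equation $\partial_{\bar z}q=\rho$ becomes $\partial_{\bar\zeta}P=F$, with $F=\overline{Z'}\,(\rho\circ Z)/\Pi$. For $\rho\in\mathcal A^{\nu-1}$ we have $F=O(|\zeta-\zeta_l|^{a_l-1})$ at $\zeta_l$ and $F=O(|\zeta|^{\mu-1})$ at infinity.

\emph{The kernel.} If $F=0$, Schwarz reflection continues $P$ to the plane. Its singularities at the $\zeta_l$ are removable because $a_l>-1$. Hence $P$ is a real polynomial of degree less than $\mu$. Every such polynomial obeys Eq.~(\ref{eq:Pbounds}), and they form a space of dimension $\max(N,0)$.

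\emph{The range.} Extend $F$ by $F(\bar\zeta)=\overline{F(\zeta)}$. We use the scaling identity
\begin{equation}
\int_{\mathbb C}\frac{|\eta|^{a-1}}{|\zeta-\eta|}\,d^2\eta=C_a|\zeta|^a,\qquad-1<a<0 .
\label{eq:riesz}
\end{equation}
Fix $R>\max_l|\zeta_l|$. If $N\ge0$, set
\[
P(\zeta)=\frac1\pi\int_{|\eta|<R}\frac{F\,d^2\eta}{\zeta-\eta}
+\frac1\pi\int_{|\eta|>R}\Big(\frac\zeta\eta\Big)^{N}\frac{F\,d^2\eta}{\zeta-\eta}.
\]
The second kernel differs from the Cauchy kernel by a polynomial in $\zeta$, so $\partial_{\bar\zeta}P=F$. Equation~(\ref{eq:riesz}) with $a=a_l$ gives the required bound at $\zeta_l$. With $a=\mu-N$, it bounds the second integral by $C|\zeta|^\mu$. The first is $O(|\zeta|^{-1})$ at infinity, and $\mu>-1$.

If $N<0$, impose the $|N|$ conditions
\[
\int F\eta^n\,d^2\eta=0,\qquad0\le n<|N| .
\]
These integrals converge because $N>\mu$, and they are real by the symmetry of $F$. Take $P$ to be the Cauchy transform of $F$, which is bounded at $\zeta_l$ as before. The conditions allow us to write
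\[
P(\zeta)=\frac1\pi\int_{\mathbb C}\Big(\frac\zeta\eta\Big)^{N}\frac{F\,d^2\eta}{\zeta-\eta}.
\]
At infinity the region $|\eta|<R$ contributes $O(|\zeta|^{N-1})$, with $N-1<\mu$. The rest contributes $O(|\zeta|^\mu)$ by Eq.~(\ref{eq:riesz}).

In both cases $P$ is continuous away from the $\zeta_l$, and $P(\bar\zeta)=\overline{P(\zeta)}$. It is therefore real on the axis.

\emph{Regularity.} The function $\im P$ solves a Poisson equation with smooth data and zero boundary values, so it is smooth up to the axis away from the $\zeta_l$. The equation $\partial_{\bar\zeta}P=F$ then gives the same for $\re P$.

Return to $Q$, and take a point with small $r>0$. A disc about it, of radius a small fixed multiple of $r$, meets at most one arc. Magnify this disc by $1/r$. The magnified arc has derivatives bounded independently of $r$. In the new variables $q=O(r^\nu)$, and all derivatives of $\partial_{\bar z}q$ are $O(r^\nu)$. The Cauchy--Riemann equation with the condition $\im(q\bar\tau^{2j})=0$ is an elliptic boundary problem. Its local Schauder estimates~\cite{ADN} bound each derivative of $q$, on the half-size disc, by the supremum of $q$ and finitely many derivatives of $\partial_{\bar z}q$. These are all $O(r^\nu)$. Undoing the magnification gives $q\in\mathcal A_j^\nu$. This applies also to the kernel elements, and proves the claim.

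\emph{Counting the chains.} Let $M_j$ be the dimension of the space of partial chains $(q_j,\dots,q_k)$ with $q_n\in\mathcal A_n^\nu$, and let $M_{k+1}=0$. Adding $q_j$ to a partial chain requires solving $\partial_{\bar z}q_j=-\mathcal R_{j+1}q_{j+1}$, whose right side lies in $\mathcal A^{\nu-1}$ (and is zero for $j=k$). The claim gives
\[
M_{j+1}+N_j\le M_j\le M_{j+1}+\max(N_j,0).
\]
For $\Gamma>0$, Eq.~(\ref{eq:Nj}) yields $M_1=\Gamma k^2/\pi+O(k)$. The connections (\ref{eq:ualpha}) have coefficients in $\mathcal A^{\nu-1}\subset C^s(Q)$. They are locked and have independent curvatures, by Sec.~II\,B.

\emph{Sharpness.} Let $q_j$ be the highest nonzero member of any bounded chain obeying Eq.~(\ref{eq:wall}). By reflection, $(q_j\circ Z)/(Z')^{2j}$ is a real rational function. It has order at least $2j(1-\beta_l)$ at $\zeta_l$, has no other finite poles, and is $O(|\zeta|^{4j})$ at infinity. The orders at the $\zeta_l$ add up to at least $4j-2j\Gamma/\pi$. Such functions span a space of dimension at most $2j\Gamma/\pi+1$ if $\Gamma\ge0$, and they vanish if $\Gamma<0$. Summing over $j$ completes the proof of Result~2.

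\section{A horseshoe with a locked orientation}
\label{app:horse}

On the square $|x|,|y|\le2\delta$, use Eq.~(\ref{eq:V}) with
\[
W_1=\frac{x^2-\delta^2}2,\qquad W_2=-\frac{y^2}2+\frac{y^4}{4\delta^2}.
\]
The sum $W_1+W_2$ is positive on the edges of the square. For small $\epsilon$ we can therefore extend $V$ smoothly with $V>E$ outside, and the energy surface is compact. In the time $\sigma$, the motion takes place on the zero level of
\[
\tfrac12p_x^2+W_1(x)+\tfrac12p_y^2+W_2(y)+\epsilon\,G(x,y).
\]
At $\epsilon=0$ this level contains a hyperbolic periodic orbit with $y=0$, and the homoclinic orbits
\[
x=\delta\cos(\sigma+\sigma_0),\qquad y=\sqrt2\,\delta\sech\sigma .
\]
Let $M(\sigma_0)=\int G\,d\sigma$ along these orbits. The integral converges because $G(x,0)=0$. The Melnikov function is, up to sign,
\[
-\int\partial_yG\,\frac{dy}{d\sigma}\,d\sigma=\int\partial_xG\,\frac{dx}{d\sigma}\,d\sigma=M'(\sigma_0).
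\]
The theorem of Holmes and Marsden~\cite{HM} concerns an oscillator weakly coupled to a system with a homoclinic loop. It states that if the Melnikov function has simple zeros, then for all small $\epsilon\ne0$ the energy level contains transverse homoclinic orbits and a horseshoe.

Here $G$ is $xy$ times a smooth function equal to $B(0)$ at the origin. Hence
\[
M(\sigma_0)=\sqrt2\,\pi\sech(\pi/2)\,B(0)\,\delta^2\cos\sigma_0+O(\delta^3),
\]
with the error bounded in $C^2$. For small $\delta$ the zeros of $M'$ are simple. Fixing such a $\delta$, and then taking $\epsilon$ small, proves Result~4.

\section{Bounds on the diffusion coefficient with noise}
\label{app:noise}

We use the standard Poisson equation method~\cite{Bhat}. Related bounds for the position of a Langevin particle appear in Ref.~\onlinecite{HP}. The microcanonical measure is proportional to $m\,dx\,dy\,d\vartheta$, and both $X$ and $Y$ are antisymmetric with respect to it. Write $\omega=\dot\phi=\alpha(p)/m$ and $\|g\|^2=\langle g^2\rangle$.

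\emph{The Poisson equation.} Put $X_1=[Y,X]$. Where $p\ne0$, the fields $X$ and $X_1$ project to the shape velocities $p/m$ and $ip/m$, and together with $Y$ they span the tangent space. Where $p=0$, let $F=-\nabla V\ne0$. There $X$ and $X_1$ are the momentum directions $F$ and $-iF$, while $[X,X_1]$ projects to the shape velocity $2iF/m$. These three also span the tangent space.

By H\"ormander's theorem~\cite{Hor}, $L$ and its adjoint are hypoelliptic and obey subelliptic estimates. On the compact energy surface the Fredholm alternative therefore applies. If $L^*g=0$, then $\|Yg\|=0$ and so $Xg=0$. By the spanning property and connectedness, $g$ is constant. The process is thus ergodic, and since $\langle\omega\rangle=0$ there is a smooth solution of
\[
-L\chi=\omega .
\]
It\^o's formula gives
\[
\Delta\phi(T)=\chi(0)-\chi(T)+\sqrt{2\gamma}\int_0^TY\chi\,dW .
\]
The first two terms are bounded, and the last is a martingale with stationary ergodic increments. The central limit theorem and the stated form of the MSD follow, with
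\begin{equation}
D=\gamma\|Y\chi\|^2=\langle\omega\chi\rangle .
\label{eq:D}
\end{equation}

\emph{The upper bound.} If $g$ has zero average over $\vartheta$ at each $z$, a Fourier expansion in $\vartheta$ gives
\begin{equation}
|\langle g\chi\rangle|\le\|g\|\,\|Y\chi\| .
\label{eq:wirt}
\end{equation}
Taking $g=\omega$ in Eq.~(\ref{eq:D}) yields $D\le\|\omega\|^2/\gamma$.

\emph{The lower bound.} Choose a smooth function $h(z)$, compactly supported in $\{V<E\}$, with $\iint hB\,dx\,dy\ne0$. Put $w=(\partial_yh,-\partial_xh)$ and $\psi=2\,p\cdot w/\Lambda$. Then $Y^2\psi=-\psi$, and the $\vartheta$ average of $\psi p$ is $w$. For every smooth $g(z)$,
\[
\langle g\,X\psi\rangle=-\langle\psi\,Xg\rangle\propto\iint w\cdot\nabla g\,dx\,dy=0 .
\]
So $X\psi$, like $\psi$, has zero average over $\vartheta$. Similarly,
\[
\langle\omega\psi\rangle\propto\iint\alpha(w)\,dx\,dy=\iint hB\,dx\,dy\ne0 .
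\]
The Poisson equation gives $\langle\omega\psi\rangle=\langle\chi\,(X\psi+\gamma\psi)\rangle$. By Eqs.~(\ref{eq:D}) and (\ref{eq:wirt}),
\[
D\ge\frac{\gamma\,\langle\omega\psi\rangle^2}{\big(\|X\psi\|+\gamma\|\psi\|\big)^2},
\]
which completes the proof of Eq.~(\ref{eq:bounds}).

\emph{Locked connections.} If $\omega=Xu$, then $\langle u\omega\rangle=0$. Therefore
\[
D=-\langle u\,X\chi\rangle=\langle u\,(\omega+\gamma Y^2\chi)\rangle=-\gamma\langle Yu\,Y\chi\rangle .
\]
Comparison with Eq.~(\ref{eq:D}) gives $\|Y\chi\|\le\|Yu\|$, which is Eq.~(\ref{eq:lockednoise}).

\end{document}
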